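# The exact operator ideal for perturbations of the bounded transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(x)=x(1+x^2)^{-1/2}$. Potapov and Sukochev proved that $V\mapsto f(D+V)-f(D)$ is locally Lipschitz, and $C^1$ along paths, with values in a symmetric Banach operator space containing $(1+D^2)^{-1/2}$. We replace their hypothesis by a necessary and sufficient condition, valid in every semifinite von Neumann algebra and every symmetric quasi-Banach space. The same condition implies real analyticity. More generally, we obtain matching upper and lower singular value bounds for the Taylor remainders of every order. We also prove their inequality for individual singular values and perturbations of any size, with the optimal constant $2$.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $D$ be a self-adjoint operator affiliated with $\mathcal M$. Put
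$$\langle x\rangle=(1+x^2)^{1/2},\qquad f(x)=x/\langle x\rangle .$$
We write $\mu_t(X)$ for the generalized singular values of $X$ [FK].

Throughout, $E\ne\{0\}$ is a symmetric quasi-Banach function space on $(0,\infty)$. Thus $y\in E$ and $x^*\le y^*$ imply $x\in E$ and $\|x\|_E\le\|y\|_E$, where $x^*$ is the decreasing rearrangement. Put $\|X\|_E=\|\mu(X)\|_E$, with value $\infty$ if $\mu(X)\notin E$. The space $\mathcal E$ of $\tau$-measurable operators with $\|X\|_E<\infty$ is a quasi-Banach space [Su].

### Previous results

Suppose that $E$ is a Banach space whose norm is monotone under submajorization, and that $\langle D\rangle^{-1}\in\mathcal E$. Improving on [CP, CPS], Potapov and Sukochev [PS, Theorem 17] proved
$$\|f(D+V)-f(D)\|_E\le c\,\|\langle D\rangle^{-1}\|_E\,\|V\|\qquad(V\in\mathcal M_{sa},\ \|V\|\le1).\tag{1.1}$$
They also proved the corresponding commutator estimate, and showed that $C^1$ paths of perturbations give $C^1$ paths in $\mathcal E$ [PS, Theorems 11 and 23].

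There are three related lines of work.

- **Commutators.** In $B(\mathcal H)$, Cipriani and Sauvageot [CS], following [SWW], proved $\pm i[f(D),a]\le\|[D,a]\|\langle D\rangle^{-1}$ for $a=a^*$ and deduced singular value bounds. Ponge [Po] estimated $[|D|^{-q},a]$ in weak Schatten classes of all exponents. Huang and Sukochev [HS] found the Schatten exponents for which Arazy's divided-difference multipliers are always bounded.
- **Higher derivatives.** Higher differentiability in ideal norms is known for perturbations that themselves lie in the ideal [ACDS, N].
- **Taylor remainders.** Trace estimates and trace formulas are known under summability or compactness conditions involving the resolvent, together with decay conditions on the function [NS, CPSk, CNP].

To my knowledge, (1.1) and the $C^1$ theorem remain the best results for general $E$ and arbitrary bounded perturbations, and no necessary and sufficient condition on $D$ was known.

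### New results

For $V\in\mathcal M_{sa}$ and $n\ge1$, set
$$T_k(V)=\frac1{k!}\frac{d^k}{ds^k}f(D+sV)\Big|_{s=0},\qquad \mathcal R_n(V)=f(D+V)-\sum_{k=0}^{n-1}T_k(V).$$
In particular $\mathcal R_1(V)=f(D+V)-f(D)$. Each $T_k$ extends to a homogeneous polynomial on $\mathcal M$, and $f(D+V)$ extends to $\|\operatorname{Im}V\|<1$; see Section 2.

The answer is expressed through an asymmetric weight:
$$\omega_n(x)=\begin{cases}|x|^{-n-2},&x<-1,\\ 1,&|x|\le1,\\ x^{-n},&x>1,\end{cases}\qquad\qquad w_n(t)=\inf_\sigma\,\mu_t\big(\omega_n(\sigma D)\big).$$
Here $\sigma$ runs over the self-adjoint unitaries in the centre of $\mathcal M$. In a factor, $\sigma=\pm1$.

**Theorem A.** *For each $n\ge1$ there are a constant $C_n$ and an integer $m$, depending only on $n$, such that the following hold for every $\mathcal M$ and $D$.*

(i) *For all $V\in\mathcal M_{sa}$ and $t>0$,*
$$\mu_{(n+1)t}(\mathcal R_n(V))\le C_n\max(1,\|V\|)^{n+2}\,\|V\|^n\,w_n(t).$$

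(ii) *There are self-adjoint contractions $V_1,\dots,V_m\in\mathcal M$ such that, for all $t>0$,*
$$w_n(2mt)\le C_n\max_j\mu_t(\mathcal R_n(V_j)).$$

(iii) *For all $k\ge n$, $W\in\mathcal M$ and $t>0$,*
$$\mu_{(k+1)^2t}(T_k(W))\le C_n\|W\|^k\,w_n(t).$$

(iv) *If $a\in\mathcal M$ preserves $\operatorname{Dom}D$ and $[D,a]$ is bounded, then $\mu_{2t}([f(D),a])\le C_1\|[D,a]\|\,w_1(t)$.*

**Theorem B.** *For every $E$ and $n\ge1$, the following are equivalent.*

(a) *$w_n\in E$.*

(b) *$\mathcal R_n(V)\in\mathcal E$ for every self-adjoint contraction $V\in\mathcal M$.*

(c) *There is $C$ such that $\|\mathcal R_n(V)\|_E\le C\|V\|^n$ for every such $V$.*

(d) *$\mathcal R_n:\mathcal M_{sa}\to\mathcal E$ is real analytic, in the following sense. For each $V_0\in\mathcal M_{sa}$ there are $k$-homogeneous polynomials $P_k:\mathcal M\to\mathcal E$ and constants $C,\beta$ with $\|P_k(W)\|_E\le C(k+1)^\beta\|W\|^k$ and*
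$$\mathcal R_n(V_0+W)=\sum_{k\ge0}P_k(W)\quad\text{in }\mathcal E\qquad(W\in\mathcal M,\ \|W\|<1).$$

*The best constant in (c) is comparable to $\|w_n\|_E$, with constants depending only on $n$ and $E$.*

The radius $1$ in (d) cannot be increased, even for $\mathcal M=\mathbb C$ and $D=0$.

Directly from the definition,
$$\mu_t(\langle D\rangle^{-1})^{n+2}\le w_n(t)\le 2^{n/2}\mu_t(\langle D\rangle^{-1})^n .$$
So under the hypothesis of [PS] the map $\mathcal R_1$ is real analytic. For Banach $E$ it therefore takes $C^k$ paths to $C^k$ paths for every $k$. Moreover, the $n$-th remainder gains $n$ powers of the resolvent, with no smoothness assumption on $V$. Section 7 shows that the hypothesis of [PS] is necessary for even spectral triples, but not in general.

The last two theorems remove the restriction $\|V\|\le1$.

**Theorem C.** *Let $D_0,D_1$ be self-adjoint and affiliated with $\mathcal M$, and let $0\le\alpha<1$. Suppose that $a\in\mathcal M$ maps $\operatorname{Dom}D_0$ into $\operatorname{Dom}D_1$, and that $\|(D_1a-aD_0)\xi\|\le L\|\langle D_0\rangle^\alpha\xi\|$ for $\xi\in\operatorname{Dom}D_0$. Then*
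$$\mu_t\big(f(D_1)a-af(D_0)\big)\le\frac{2e^{-\alpha}}{1-\alpha}\,L\,\mu_t(\langle D_0\rangle^{-1})^{1-\alpha}.$$
*In particular, for every $V\in\mathcal M_{sa}$,*
$$\mu_t\big(f(D+V)-f(D)\big)\le2\,\|V\|\,\mu_t(\langle D\rangle^{-1}).\tag{1.2}$$
*Hence (1.1) holds with $c=2$ for all $V$ and all $E$. For each $E$, this is the least constant valid for all $\mathcal M$, $D$ and $V$.*

**Theorem D.** *With constants depending only on $E$,*
$$\sup_{0\ne V\in\mathcal M_{sa}}\frac{\|f(D+V)-f(D)\|_E}{\|V\|}\ \asymp\ \|w_1\|_E+\sup_{R\ge1}\frac{\|1_{(-R,R)}(D)\|_E}{R}.$$

The upper bounds in Theorem A follow the classical strategy of splitting an operator into a part of small rank and a part of small norm. The lower bound comes from matching positive and negative spectral subspaces of $D$.

## 2. Preliminaries

### Singular values

For $X\in\mathcal M$, let $d_X(s)=\tau(1_{(s,\infty)}(|X|))$ and $\operatorname{rk}X=d_X(0)$. We use the following standard facts [FK]:
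$$\mu_t(X)\le s\iff d_X(s)\le t,\qquad |\mu_t(X)-\mu_t(Y)|\le\|X-Y\|,$$
$$\mu_{t+t'}(X+Y)\le\mu_t(X)+\mu_{t'}(Y),\qquad d_{X+Y}(s+s')\le d_X(s)+d_Y(s').$$
In particular, rank is subadditive and $\{X:\operatorname{rk}X\le t\}$ is norm closed.

The function $x(\cdot/2)$ is equimeasurable with a sum of two disjointly supported copies of $x$. Iterating the quasi-triangle inequality gives $\gamma=\gamma(E)$ such that, for nonincreasing $x\ge0$ and $r\ge1$,
$$\|x(\cdot/r)\|_E\le(2r)^\gamma\|x\|_E.\tag{2.1}$$

### Counting functions

Write $N_D(x,y)=\tau(1_{(x,y)}(D))$. Given $n$ and $0<\varepsilon<1$, put
$$\lambda=\varepsilon^{-1/(n+2)},\qquad\Lambda=\varepsilon^{-1/n}.\tag{2.2}$$
Then $\{\omega_n>\varepsilon\}=(-\lambda,\Lambda)$, so
$$\mu_t(\omega_n(D))\le\varepsilon\iff N_D(-\lambda,\Lambda)\le t.\tag{2.3}$$
A superscript will indicate the base operator when it varies.

**Lemma 1.** *If $V\in\mathcal M_{sa}$ and $\|V\|\le r$, then $N_{D+V}(x,y)\le N_D(x-r,y+r)$. Consequently $w_n^{D+V}\le(1+r)^{n+2}w_n^D$.*

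*Proof.* Let $c$ and $\ell$ be the centre and half-length of $(x,y)$. Put $p=1_{(x,y)}(D+V)$ and $q=1_{(x-r,y+r)}(D)$. A unit vector $\xi$ in the range of $p\wedge(1-q)$ would lie in $\operatorname{Dom}D$ and satisfy both $\|(D+V-c)\xi\|<\ell$ and $\|(D-c)\xi\|\ge\ell+r$. This is impossible, so $p\precsim q$.

For the second claim, put $\kappa=1+r$. The first claim gives $N_{\sigma(D+V)}(-\lambda,\Lambda)\le N_{\sigma D}(-\kappa\lambda,\kappa\Lambda)$. It remains to note that $(-\kappa\lambda,\kappa\Lambda)\subset\{\omega_n>\kappa^{-n-2}\varepsilon\}$. ∎

### Operator norm estimates

Let $\mathcal G$ be the space of bounded smooth functions whose derivatives of all positive orders lie in $L^2(\mathbb R)$. It contains $f$. Normalize the Fourier transform by $\phi(x)=\int e^{ix\xi}\widehat\phi(\xi)\,d\xi$, and for $k\ge1$ put $[g]_k=\|\widehat{g^{(k)}}\|_1/k!$. By Cauchy–Schwarz, Plancherel and scaling,
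$$k!\,[g]_k\le C\big(\|g^{(k)}\|_2+\|g^{(k+1)}\|_2\big),\qquad[g(\cdot/r)]_k=r^{-k}[g]_k.\tag{2.4}$$

For $g\in\mathcal G$ and $V\in\mathcal M_{sa}$, the function $G(s)=g(D+sV)$ is smooth in operator norm, and
$$\|G^{(k)}(s)\|\le k!\,[g]_k\|V\|^k,\qquad\|[g(D),a]\|\le[g]_1\|[D,a]\|.\tag{2.5}$$
These estimates are standard; see for example [ACDS]. The first follows from the strongly convergent integral
$$g(D+sV)-g(D)=\int\frac{e^{i\xi(D+sV)}-e^{i\xi D}}{i\xi}\,\widehat{g'}(\xi)\,d\xi$$
and the Dyson series bound $\|\partial_s^ke^{i\xi(D+sV)}\|\le|\xi|^k\|V\|^k$. The second follows in the same way from $\|[e^{i\xi D},a]\|\le|\xi|\,\|[D,a]\|$.

For $f$ itself there is a more precise formula. Let $d\nu(y)=\pi^{-1}|y|(y^2-1)^{-1/2}dy$ on $|y|>1$. Then $\int y^{-2}d\nu=1$ and $f(x)=\int x(x^2+y^2)^{-1}d\nu(y)$. The spectral theorem gives
$$f(D+V)=f(D)+\int\big[(D+V-iy)^{-1}-(D-iy)^{-1}\big]\,d\nu(y).$$
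This integral converges in norm whenever $V\in\mathcal M$ and $\|\operatorname{Im}V\|<1$. We use it to define $f(D+V)$ for such $V$. The definition does not depend on the choice of base point in $D+\mathcal M_{sa}$.

By the Neumann series, $f(D+W)=\sum_kT_k(W)$ in norm for $\|W\|<1$, where
$$T_k(W)=(-1)^k\int(D-iy)^{-1}\big(W(D-iy)^{-1}\big)^k\,d\nu(y)\qquad(k\ge1).$$
Consequently
$$\|T_k(W)\|\le\|W\|^k\quad(W\in\mathcal M),\qquad\|\mathcal R_n(V)\|\le\|V\|^n\quad(V\in\mathcal M_{sa}).\tag{2.6}$$
The second bound follows from the first, applied at the base points $D+sV$, and Taylor's formula.

Finally, $f$ is odd. Replacing $(D,V,W)$ by $(\sigma D,\sigma V,\sigma W)$ therefore multiplies $\mathcal R_n(V)$, $T_k(W)$ and $[f(D),a]$ by $\sigma$. Their singular values do not change. So **it suffices to prove A(i), A(iii) and A(iv) with $\mu_t(\omega_n(D))$ in place of $w_n(t)$.**

## 3. The upper bounds

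In the next two lemmas, $\lambda$ and $\Lambda$ are independent parameters. To control the dependence on $k$ we use Ehrenpreis-type cutoffs; cf. [Hö, §§1.3–1.4].

**Lemma 2.** *There is an absolute constant $C_0\ge1$ with the following property. For $k\ge1$ and $\Lambda\ge\lambda\ge16$ there are $H,g\in\mathcal G$ such that*

- *$H=\operatorname{sgn}-f$ on $|x|\ge\lambda/2$, and $[H]_k\le C_0^k\lambda^{-k-2}$;*
- *$g=f$ outside $(-\lambda/2,\Lambda/2)$, and $[g]_k\le C_0^k(\Lambda^{-k}+\lambda^{-k-2})$.*

*Proof.* Here $C$ denotes absolute constants. Rescale a fixed smooth probability density on $[-1,1]$ so that it is supported in $|x|\le1/(8k+8)$. Let $\theta$ be the convolution of $1_{[3/8,\infty)}$ with $k+1$ copies of this density. Then $\theta=0$ on $(-\infty,1/4]$ and $\theta=1$ on $[1/2,\infty)$. Placing at most one derivative on each copy gives
$$|\theta^{(j)}|\le(Ck)^j\qquad(0\le j\le k+1).$$

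The function $h(z)=1-(1+z^{-2})^{-1/2}$ is holomorphic on $|z|>1$, and $|h(z)|\le|z|^{-2}$ for $|z|\ge2$. For real $|x|>1$ we have $f(x)=\operatorname{sgn}(x)(1-h(x))$. For real $|x|\ge1/4$, Cauchy's estimate on the disc of radius $|x|/2$ about $x$ gives
$$\Big|\frac{d^j}{dx^j}\lambda^2h(\lambda x)\Big|\le4\cdot8^j\,j!\,x^{-2}.$$

Put $\eta(x)=\operatorname{sgn}(x)\,\lambda^2h(\lambda x)\,\theta(|x|)$, with $\eta=0$ on $|x|\le1/4$. By Leibniz's rule, $|\eta^{(j)}(x)|\le4(Ck)^jx^{-2}$ for $j\le k+1$. By (2.4), both $[\eta]_k$ and $[2\theta]_k$ are at most $(Ck)^{k+1}/k!\le C_0^k$. Now take
$$H(x)=\lambda^{-2}\eta(x/\lambda),\qquad g(x)=2\theta(x/\Lambda)-1-H(x).\qquad∎$$

**Lemma 3.** *Let $k\ge1$, $\Lambda\ge\lambda\ge16$ and $N_D(-\lambda,\Lambda)\le t<\infty$. Let $V\in\mathcal M_{sa}$ with $\|V\|\le\lambda/2$. Then both $X=\mathcal R_k(V)$ and $X=T_k(V)$ satisfy*
$$\mu_{(k+1)t}(X)\le C_0^k(\Lambda^{-k}+\lambda^{-k-2})\|V\|^k.$$

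*Proof.* With $g$ from Lemma 2, put $F(s)=f(D+sV)$, $G(s)=g(D+sV)$ and $\Phi=F-G$. The function $f-g$ vanishes outside $(-\lambda/2,\Lambda/2)$. By Lemma 1, $\operatorname{rk}\Phi(s)\le t$ for $0\le s\le1$.

At distinct nodes in $[0,1]$, the divided difference $\Phi[s_0,\dots,s_k]$ is a linear combination of $k+1$ values of $\Phi$. It therefore has rank at most $(k+1)t$. Divided differences of a norm smooth function are norm continuous in the nodes, so the same rank bound holds for repeated nodes.

By the Hermite–Genocchi formula and (2.5),
$$\|G[s_0,\dots,s_k]\|\le\sup_s\|G^{(k)}(s)\|/k!\le[g]_k\|V\|^k.$$
Finally, $\mathcal R_k(V)=F[0,\dots,0,1]$ and $T_k(V)=F[0,\dots,0]$, each with $k+1$ nodes. ∎

In the next three proofs, fix $t>0$ and $\varepsilon>\mu_t(\omega_n(D))$. When $\varepsilon<1$, define $\lambda,\Lambda$ by (2.2), so that $N_D(-\lambda,\Lambda)\le t$. Each proof ends by letting $\varepsilon$ decrease to $\mu_t(\omega_n(D))$.

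**Proof of A(i).** Put $r=\max(1,\|V\|)$. If $\varepsilon\le(16r)^{-n-2}$, Lemma 3 gives
$$\mu_{(n+1)t}(\mathcal R_n(V))\le2C_0^n\,\varepsilon\,\|V\|^n.$$
Otherwise (2.6) gives $\|\mathcal R_n(V)\|\le(16r)^{n+2}\varepsilon\|V\|^n$. ∎

**Proof of A(iii).** We may assume $\|W\|=1$. Write $W=A+iB$ with self-adjoint contractions $A,B$. The map $z\mapsto T_k(A+zB)$ is a polynomial of degree at most $k$. Lagrange interpolation gives
$$T_k(W)=\sum_{j=0}^kc_j\,T_k\big(A+\tfrac jkB\big),\qquad\sum_j|c_j|\le\sum_j\frac{(\sqrt2\,k)^k}{j!\,(k-j)!}\le8^k.$$

Put $K=16C_0$. If $\varepsilon\le K^{-n-2}$, then $\lambda\ge K$ and $\Lambda^{-k}+\lambda^{-k-2}\le2\varepsilon\lambda^{n-k}$. Apply Lemma 3 to each term, using $\|A+\frac jkB\|\le2$. This yields
$$\mu_{(k+1)^2t}(T_k(W))\le2K^k\lambda^{n-k}\varepsilon\le2K^n\varepsilon.$$
Otherwise $\|T_k(W)\|\le1\le K^{n+2}\varepsilon$. ∎

**Proof of A(iv).** Take $n=1$. If $\varepsilon\le16^{-3}$, take $g$ from Lemma 2 with $k=1$. Then $\operatorname{rk}[(f-g)(D),a]\le2t$, while $\|[g(D),a]\|\le2C_0\varepsilon\|[D,a]\|$ by (2.5). Otherwise (2.5) gives $\|[f(D),a]\|\le16^3[f]_1\,\varepsilon\,\|[D,a]\|$. ∎

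## 4. The lower bound: proof of A(ii)

All constants in this section depend only on $n$.

### Step 1. Scalar perturbations

For real $r$ we have $\mathcal R_n(r1)=\rho(D,r)$, where
$$\rho(x,r)=f(x+r)-\sum_{k<n}f^{(k)}(x)\,r^k/k!.$$
Since $f'(x)=\langle x\rangle^{-3}$, we have $|f^{(n)}(x)|\sim\frac12(n+1)!\,|x|^{-n-2}$ at infinity. By Taylor's theorem, $|\rho(x,1)|$ is at least a positive multiple of $|x|^{-n-2}$ for large $|x|$.

For every $x$ there is $r\in(0,1]$ with $\rho(x,r)\ne0$, because $f$ is not a polynomial on any interval. By compactness, there are $r_1,\dots,r_l\in(0,1]$ and $c_1>0$ such that
$$\max_j|\rho(x,r_j)|\ge c_1\min(1,|x|^{-n-2})\qquad(x\in\mathbb R).$$
Hence
$$N_D(-y,y)\le\sum_{j=1}^l d_{\mathcal R_n(r_j1)}(c_1y^{-n-2})\qquad(y>1).\tag{4.1}$$

### Step 2. Matching positive and negative spectrum

Let $D'=\lfloor D\rfloor+\frac12$. Then $D'-D$ extends to an element of $\mathcal M_{sa}$ of norm at most $\frac12$. Let $e_x=1_{\{x\}}(D')$. In this section, $a$ and $b$ range over $\{\frac12,\frac32,\dots\}$.

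By the comparison theorem [Ta, Theorem V.1.8], for any projections $p,q\in\mathcal M$ there is a central projection $z$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$. So there is a partial isometry $u\in\mathcal M$ with $uu^*\le p$ and $u^*u\le q$ such that $p-uu^*$ and $q-u^*u$ have orthogonal central supports.

List the pairs $(a,b)$ in order of nondecreasing $\max(a,b)$. At the pair $(a,b)$, apply this fact to the parts of $e_a$ and $e_{-b}$ not used by earlier pairs. We obtain partial isometries $u_{ab}$ with
$$u_{ab}u_{ab}^*\le e_a,\qquad u_{ab}^*u_{ab}\le e_{-b},$$
whose initial and final projections are all mutually orthogonal.

We claim that for every integer $L\ge1$ there is a central self-adjoint unitary $\sigma$ with
$$N_{\sigma D}(0,L)\le\sum_{a,b<L}\tau(u_{ab}^*u_{ab}).\tag{4.2}$$

Stop the construction after all pairs with $a,b<L$ have been treated. Let $p_a\le e_a$ and $q_b\le e_{-b}$ be the unused parts at that stage. Unused parts only decrease, so $p_a$ and $q_b$ have orthogonal central supports for all $a,b<L$. Let $z$ be the central support of $\sum_{b<L}q_b$, and put $\sigma=2z-1$. Then $zp_a=0$ and $(1-z)q_b=0$. Therefore
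$$1_{(0,L)}(\sigma D)\le z\sum_{a<L}e_a+(1-z)\sum_{b<L}e_{-b}=\sum_{a,b<L}\big(z\,u_{ab}u_{ab}^*+(1-z)\,u_{ab}^*u_{ab}\big).$$
Taking traces proves (4.2).

### Step 3. A finite difference

The strong sum $U=\sum_{a,b}(u_{ab}+u_{ab}^*)$ is a self-adjoint contraction in $\mathcal M$. For a smooth function $G$, write
$$\nabla G=\sum_{j=0}^n(-1)^{n-j}\binom nj G\Big(\frac j{2n}\Big)=\int_{[0,1/(2n)]^n}G^{(n)}(s_1+\dots+s_n)\,ds .$$
Let $X$ be the result of applying $\nabla$ to $s\mapsto f(D'+sU)$. Define self-adjoint contractions $W_j=D'-D+\frac j{2n}U$ for $0\le j\le n$. Since $\nabla$ annihilates polynomials of degree less than $n$,
$$X=\sum_{j=0}^n(-1)^{n-j}\binom nj\mathcal R_n(W_j),\qquad\text{so}\qquad d_X(s)\le\sum_{j=0}^nd_{\mathcal R_n(W_j)}(2^{-n}s).\tag{4.3}$$

The projection $P_{ab}=u_{ab}u_{ab}^*+u_{ab}^*u_{ab}$ reduces $D'$ and $U$. On its range, $D'+sU$ is an amplification of the scalar matrix
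$$M(s)=\begin{pmatrix}a&s\\ s&-b\end{pmatrix}.$$
Put $\delta=(a+b)/2$. The eigenvalues of $M(s)$ are $\frac{a-b}2\pm\sqrt{\delta^2+s^2}$. One is at least $a$ and the other is at most $-b$. Hence
$$\operatorname{sgn}M(s)=J(\zeta(s/\delta)),\qquad \zeta(v)=\frac{1+iv}{\langle v\rangle},\qquad J(x+iy)=\begin{pmatrix}x&y\\ y&-x\end{pmatrix}.$$
The map $J$ is real linear, and both singular values of $J(z)$ equal $|z|$.

Every Taylor coefficient of $\zeta(v)=(1+iv)\sum_j\binom{-1/2}{j}v^{2j}$ is nonzero. Thus
$$\delta^n\,\nabla\zeta(\cdot/\delta)\longrightarrow(2n)^{-n}\zeta^{(n)}(0)\ne0\qquad(\delta\to\infty).$$

If $\min(a,b)\ge16$, take $H$ from Lemma 2 with $k=n$ and $\lambda=\min(a,b)$. Then $f(M(s))=\operatorname{sgn}M(s)-H(M(s))$. By (2.5),
$$\|\nabla H(M(\cdot))\|\le C_0^n\min(a,b)^{-n-2}.$$
It follows that there are $y_0\ge16$ and $c_2>0$ such that, whenever $\min(a,b)\ge y_0$,
$$|X|P_{ab}\ge\big(c_2\max(a,b)^{-n}-C_0^n\min(a,b)^{-n-2}\big)P_{ab}.\tag{4.4}$$

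### Step 4. Conclusion

Put $c_3=2^{-n-1}c_2$, and choose $K\ge y_0$ with $C_0^nK^{-n-2}<c_3$. Let $0<\varepsilon<1$ and define $\lambda,\Lambda$ by (2.2). Take $\sigma$ from (4.2) with $L=\lceil\Lambda\rceil\le2\Lambda$. Split the pairs in (4.2) into two classes.

- If $\min(a,b)\ge K\lambda$, the coefficient in (4.4) exceeds $c_3\varepsilon$. These pairs contribute at most $d_X(c_3\varepsilon)$.
- The pairs with $\min(a,b)<K\lambda$ contribute at most $N_{D'}(-K\lambda,K\lambda)\le N_D(-2K\lambda,2K\lambda)$.

The spectral projection of $\sigma D$ for $(-\lambda,0]$ also has trace at most $N_D(-2K\lambda,2K\lambda)$. Therefore
$$N_{\sigma D}(-\lambda,\Lambda)\le2N_D(-2K\lambda,2K\lambda)+d_X(c_3\varepsilon).$$

Let $V_1,\dots,V_m$ list $r_11,\dots,r_l1,W_0,\dots,W_n$, so that $m=l+n+1$. These operators do not depend on $\varepsilon$. Put $c=\min(c_1(2K)^{-n-2},\,2^{-n}c_3)$. By (4.1) and (4.3),
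$$N_{\sigma D}(-\lambda,\Lambda)\le2\sum_{j=1}^md_{\mathcal R_n(V_j)}(c\varepsilon).$$
If $c\varepsilon\ge\max_j\mu_t(\mathcal R_n(V_j))$, the right side is at most $2mt$. Then (2.3) gives $w_n(2mt)\le\varepsilon$. For $\varepsilon\ge1$ this conclusion is automatic, since $w_n\le1$. Hence
$$w_n(2mt)\le c^{-1}\max_j\mu_t(\mathcal R_n(V_j)).$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

By A(i) and (2.1), (a) implies (c), with a constant at most $C(n,E)\|w_n\|_E$. Each of (c) and (d) implies (b). By A(ii) and (2.1),
$$\|w_n\|_E\le C(n,E)\max_j\|\mathcal R_n(V_j)\|_E .$$
This proves that (b) implies (a), and also the statement about the best constant.

It remains to prove that (a) implies (d). Fix $V_0\in\mathcal M_{sa}$. By Lemma 1, $w_n^{D+V_0}\in E$. For $\|W\|<1$ we have, in operator norm,
$$\mathcal R_n^D(V_0+W)=Q(W)+\sum_{k\ge n}T_k^{D+V_0}(W),\tag{5.1}$$
where
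$$Q(W)=\sum_{k<n}\big(T_k^{D+V_0}(W)-T_k^D(V_0+W)\big)$$
is a polynomial of degree less than $n$. By A(iii) and (2.1),
$$\|T_k^{D+V_0}(W)\|_E\le C(k+1)^{2\gamma}\|W\|^k\qquad(k\ge n).\tag{5.2}$$

For self-adjoint $W$ we have $Q(W)=\mathcal R_n^D(V_0+W)-\mathcal R_n^{D+V_0}(W)$. By A(i), $Q$ is bounded in $\mathcal E$ on self-adjoint contractions. By interpolation in two variables, $Q(A+iB)$ is a fixed linear combination of the values $Q(\frac j{2n}A+\frac{j'}{2n}B)$ with $0\le j,j'<n$. Hence $Q$ is bounded in $\mathcal E$ on the unit ball of $\mathcal M$. So are its homogeneous components, which are fixed linear combinations of the values $Q(jW/n)$ with $0\le j<n$.

The complete space $\mathcal E$ has an equivalent $p$-norm for some $p>0$, by the Aoki–Rolewicz theorem. Thus (5.2) shows that the series in (5.1) converges in $\mathcal E$. Convergence in $\mathcal E$ and convergence in operator norm both imply convergence in measure, so the two sums agree. ∎

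## 6. Perturbations of arbitrary size

**Proof of Theorem C.** We start from the identity used in the proof of [PS, Theorem 11]:
$$(\langle x\rangle+\langle y\rangle)(f(x)-f(y))=(x-y)\Big(1+\frac{1-xy}{\langle x\rangle\langle y\rangle}\Big).\tag{6.1}$$
With the unimodular function $\zeta(x)=(1+ix)/\langle x\rangle$, the last factor equals $1+\operatorname{Re}(\zeta(x)\zeta(y))$.

Fix $0<R<N$. Put $p=1_{[-N,N]}(D_1)$ and $q=1_{[R,N]}(\langle D_0\rangle)$. Let $A$ and $B$ be the bounded restrictions of $D_1$ and $D_0$ to the ranges of $p$ and $q$. Regard $b=paq$ as an operator between these ranges, and put
$$Z=Ab-bB,\qquad X=f(A)b-bf(B)=p\big(f(D_1)a-af(D_0)\big)q .$$
By hypothesis, $\|Z\langle B\rangle^{-\alpha}\|\le L$.

Both sides of (6.1) are finite sums of products $\phi(x)\psi(y)$. We may therefore let functions of $x$ act on $b$ from the left through $A$, and functions of $y$ from the right through $B$. This gives
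$$\langle A\rangle X+X\langle B\rangle=Y,\qquad Y=Z+\tfrac12\zeta(A)Z\zeta(B)+\tfrac12\zeta(A)^*Z\zeta(B)^* .$$
In particular $\|Y\langle B\rangle^{-\alpha}\|\le2L$. Integrating the derivative of $e^{-s\langle A\rangle}Xe^{-s\langle B\rangle}$ gives the classical solution of this Sylvester equation (cf. [Bh, §VII.2]):
$$X=\int_0^\infty e^{-s\langle A\rangle}\,Y\,e^{-s\langle B\rangle}\,ds .$$
Hence
$$\|X\|\le2L\int_0^\infty\sup_{v\ge R}v^\alpha e^{-sv}\,ds=\frac{2e^{-\alpha}}{1-\alpha}\,L\,R^{\alpha-1}.$$
Here the supremum equals $(\alpha/(es))^\alpha$ for $s<\alpha/R$, and $R^\alpha e^{-sR}$ otherwise.

Letting $N\to\infty$ gives the same norm bound for $(f(D_1)a-af(D_0))1_{[R,\infty)}(\langle D_0\rangle)$. If $1/R>\mu_t(\langle D_0\rangle^{-1})$, the complementary spectral projection has trace at most $t$. The asserted inequality follows, and (1.2) is the case $a=1$, $\alpha=0$.

For optimality, take $\mathcal M=\mathbb C$, $D=-y$ and $D+V=x$, with $x,y>0$. For every $E$,
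$$\frac{\|f(D+V)-f(D)\|_E}{\|V\|\,\|\langle D\rangle^{-1}\|_E}=\frac{\langle y\rangle(f(x)+f(y))}{x+y}.$$
This tends to $2$ as first $y\to\infty$ and then $x\to\infty$. ∎

**Proof of Theorem D.** The left side dominates a multiple of $\|w_1\|_E$ by Theorem B. For $R\ge1$, the functional calculus gives
$$1_{(-R,R)}(D)\le f(D+2R)-f(D-2R)=\mathcal R_1(2R)-\mathcal R_1(-2R).$$
So the left side also dominates a multiple of the second term.

For the converse, Theorem B covers $\|V\|\le1$. Let $r=\|V\|>1$ and $N_0=N_D(-16r,16r)$. We claim that
$$\mu_s(\mathcal R_1(V))\le2\cdot1_{(0,4N_0)}(s)+2C_0\,r\,w_1(s/4)\qquad(s>0).\tag{6.2}$$
For $s<4N_0$ this holds because $|f|\le1$.

Let $s\ge4N_0$, fix $\sigma$, and take $\varepsilon>\mu_{s/4}(\omega_1(\sigma D))$. If $\varepsilon<1$, define $\lambda,\Lambda$ by (2.2) with $n=1$, and put $\lambda'=\max(\lambda,16r)$ and $\Lambda'=\max(\Lambda,16r)$. Then
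$$N_{\sigma D}(-\lambda',\Lambda')\le s/4+N_0\le s/2 .$$
Lemma 3, applied to $\sigma D$ and $\sigma V$, gives $\mu_s(\mathcal R_1(V))\le2C_0r\varepsilon$. For $\varepsilon\ge1$ the same bound follows from (2.6). Taking the infimum over $\varepsilon$ and $\sigma$ proves (6.2).

By (6.2) and (2.1),
$$\|\mathcal R_1(V)\|_E\le C(E)\big(\|1_{(-16r,16r)}(D)\|_E+r\|w_1\|_E\big).$$
Dividing by $r$ finishes the proof. ∎

## 7. Examples

**Even spectral triples.** Suppose a unitary in $\mathcal M$ conjugates $D$ to $-D$. Then $N_D(-\Lambda,\Lambda)\le2N_{\sigma D}(-\lambda,\Lambda)$ for every $\sigma$, so $\mu_{2t}(\langle D\rangle^{-1})^n\le w_n(t)$. The conditions of Theorem B are therefore equivalent to $\langle D\rangle^{-n}\in\mathcal E$. For $n=1$ this is a converse to the theorem of Potapov and Sukochev.

**Semibounded operators.** If $D$ is bounded below, the choice $\sigma=-1$ gives $w_n\asymp\mu(\langle D\rangle^{-1})^{n+2}$. The exact condition is then $\langle D\rangle^{-n-2}\in\mathcal E$. By Theorem D, the estimate $\|f(D+V)-f(D)\|_p\le C\|V\|$ holds for all $V\in\mathcal M_{sa}$ exactly when $\langle D\rangle^{-1}$ lies in the weak space $\mathcal L_{p,\infty}$. This holds for every $0<p<\infty$.

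**Unequal growth at the two ends.** Let $\mathcal M=B(\mathcal H)$, and let $D$ have compact resolvent. Suppose $N_D(0,R)\asymp R^{d_+}$ and $N_D(-R,0)\asymp R^{d_-}$ for large $R$, with $d_+\ge d_->0$. For small $\varepsilon$, the distribution function of $w_n$ at $\varepsilon$ is comparable to $\lambda^{d_+}+\Lambda^{d_-}$. By A(i) and A(ii), the operators $\mathcal R_n(V)$, $V\in B(\mathcal H)_{sa}$, generate exactly the weak Schatten ideal
$$\mathcal L_{q,\infty},\qquad q=\max\Big(\frac{d_-}{n},\ \frac{d_+}{n+2}\Big).$$
For $d_+=3$ and $d_-=1$, the map $V\mapsto f(D+V)-f(D)$ is analytic with values in $\mathcal L_{1,\infty}$, whereas (1.1) gives only $\mathcal L_{3,\infty}$. For the Dirac operator on a closed spin manifold of dimension $d$, we have $d_\pm=d$, and the exact ideal at order $n$ is $\mathcal L_{d/n,\infty}$.

The necessity statements concern all perturbations in $\mathcal M$. A restricted class of perturbations may give a smaller ideal.

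## References

- [ACDS] N. Azamov, A. Carey, P. Dodds, F. Sukochev, *Operator integrals, spectral shift and spectral flow*, Canad. J. Math. 61 (2009); arXiv:math/0703442.
- [Bh] R. Bhatia, *Matrix Analysis*, Springer, 1997.
- [CP] A. Carey, J. Phillips, *Unbounded Fredholm modules and spectral flow*, Canad. J. Math. 50 (1998).
- [CPS] A. Carey, J. Phillips, F. Sukochev, *On unbounded $p$-summable Fredholm modules*, Adv. Math. 151 (2000).
- [CNP] A. Chattopadhyay, T. van Nuland, C. Pradhan, *Differentiation, Taylor series, and all order spectral shift functions, for relatively bounded perturbations*, arXiv:2404.18422.
- [CPSk] A. Chattopadhyay, C. Pradhan, A. Skripka, *Approximation of the spectral action functional in the case of $\tau$-compact resolvents*, arXiv:2301.09513.
- [CS] F. Cipriani, J.-L. Sauvageot, *Quantum differentials of spectral triples, Dirichlet spaces and discrete groups*, arXiv:2301.00140.
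- [FK] T. Fack, H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. 123 (1986).
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
- [HS] J. Huang, F. Sukochev, *Arazy's conjecture concerning Schur multipliers: revisited and resolved*, arXiv:2609.17144.
- [N] E. Nikitopoulos, *Higher derivatives of operator functions in ideals of von Neumann algebras*, arXiv:2107.03693.
- [NS] T. van Nuland, A. Skripka, *Spectral shift for relative Schatten class perturbations*, arXiv:2102.00090.
- [Po] R. Ponge, *Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I and II*, arXiv:2604.15008 and arXiv:2611.25392.
- [PS] D. Potapov, F. Sukochev, *Unbounded Fredholm modules and double operator integrals*, J. reine angew. Math. 626 (2009); arXiv:0808.2854.
- [SWW] E. Schrohe, M. Walze, J.-M. Warzecha, *Construction of spectral triples starting from Fredholm modules*, arXiv:math/9805063.
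- [Su] F. Sukochev, *Completeness of quasi-normed symmetric operator spaces*, Indag. Math. 25 (2014).
- [Ta] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
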